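\documentclass{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Pee}{\mathbf{Pr}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{A Brooks-Type Theorem for Proper Conflict-Free Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper colouring of a graph is conflict-free if every non-isolated vertex sees some colour exactly once among its neighbours.
Caro, Petru\v{s}evski and \v{S}krekovski conjectured that $\Delta+1$ colours suffice for connected graphs of maximum degree $\Delta\ge 3$, and the best known bound is $\Delta+O(\log\Delta)$.
We show that for large $\Delta$ even $\Delta$ colours suffice, with one explicit family of exceptions: the graphs in which every block is a copy of $K_{\Delta+1}$ with each edge subdivided at most once.
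This determines all extremal graphs for the conjecture when $\Delta$ is large.
The same characterization holds for odd colouring.
With $\Delta-1$ colours, deciding whether a proper conflict-free colouring exists is NP-complete.
\end{abstract}

\section{Introduction}

Conflict-free colourings arose from the problem of assigning frequencies to transmitters so that every receiver can hear one of them without interference.
Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'{a}k \cite{flrs} introduced the version for graphs that we study here.

A colouring of the vertices of a graph is {\it proper} if the ends of each edge have different colours.
A proper colouring is {\it conflict-free} if each non-isolated vertex has exactly one neighbour of some colour.
It is {\it odd} if each non-isolated vertex has an odd number of neighbours of some colour.
Thus every proper conflict-free colouring is odd.

The two basic facts about proper colourings of graphs with maximum degree $\Delta\ge3$ are that $\Delta+1$ colours always suffice, and that $K_{\Delta+1}$ is the only connected graph that needs them all (Brooks' theorem \cite{b}).
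Caro, Petru\v{s}evski and \v{S}krekovski predicted that the first fact survives the conflict-free requirement.

\begin{conjecture}[\cite{cps}] \label{conj}
If $G$ is connected and has maximum degree $\Delta\ge3$, then $\Delta+1$ colours suffice for a proper conflict-free colouring of $G$.
\end{conjecture}

The case $\Delta=3$ follows from work of Liu and Yu \cite{ly}.
In general, a greedy argument of Pach and Tardos \cite{pt} gives $2\Delta+1$ colours, and Cho, Choi, Kwon and Park \cite{cckp} reduced this to $2\Delta-1$.
For large $\Delta$, Cranston and Liu \cite{cl} obtained $1.656\Delta$, Liu and Reed \cite{lr} obtained $\Delta+O(\Delta^{2/3}\log\Delta)$, and Chuet, Dai, Ouyang and Pirot \cite{cdop} obtained $\Delta+O(\log\Delta)$.
Liu and Reed \cite{lr2} also verified the conjecture for large $\Delta$ when the minimum degree is very close to $\Delta$.
The corresponding conjecture for odd colourings \cite{cps2} is known up to an additive $O(\log\Delta)$ term, by a theorem of Dai, Ouyang and Pirot \cite{dop}.

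In this paper we go below the conjectured bound and prove the analogue of Brooks' theorem.
It is known that $K_{\Delta+1}$ still needs $\Delta+1$ colours after any set of its edges is subdivided once (see \cite{cdop}).
Larger examples are obtained by gluing such graphs at their subdividing vertices.
Call a connected graph {\it $\Delta$-exceptional} if it has maximum degree $\Delta$ and each of its blocks is obtained from $K_{\Delta+1}$ by subdividing each edge at most once.

\begin{theorem} \label{main}
There exists $\Delta_0$ such that for every $\Delta\ge\Delta_0$ and every connected graph $G$ of maximum degree at most $\Delta$, the following are equivalent.
\begin{enumerate}
\item $G$ has a proper conflict-free colouring with at most $\Delta$ colours.
\item $G$ has an odd colouring with at most $\Delta$ colours.
\item $G$ is not $\Delta$-exceptional.
\end{enumerate}
\end{theorem}

A graph of maximum degree $\Delta$ is not $(\Delta+1)$-exceptional, so we may apply the theorem with $\Delta+1$ in place of $\Delta$.

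\begin{corollary}
Conjecture \ref{conj} and its analogue for odd colourings hold for $\Delta\ge\Delta_0$.
In both cases, the connected graphs that need $\Delta+1$ colours are exactly the $\Delta$-exceptional graphs.
\end{corollary}

Some lower bound on $\Delta$ is needed in Theorem \ref{main}, since $K_{2,2,2}$ has maximum degree four and needs five colours.
We have not computed $\Delta_0$, and our proof does not settle Conjecture \ref{conj} for $4\le\Delta<\Delta_0$.

Exceptional graphs can be recognized in linear time.
Unless P${}={}$NP, there is no such description once one more colour is removed.

\begin{theorem} \label{hard}
For all fixed $k\ge27$ and $\Delta\ge k+1$, it is NP-complete to decide whether a graph of maximum degree at most $\Delta$ has a proper conflict-free colouring with at most $k$ colours.
\end{theorem}

Without a degree bound, NP-completeness was shown by Ahn, Im and Oum \cite{aio}.
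For fixed large $\Delta$, our results place the threshold for tractability exactly at $\Delta$ colours.
By contrast, ordinary colouring stays tractable down to roughly $\Delta-\sqrt\Delta$ colours \cite{mr}.

Our proof uses several earlier ideas.
Vertices of small degree are treated separately as in \cite{lr}, and large neighbourhoods are served by reserved colours as in \cite{kp,lr,cdop}.
One step uses Rosenfeld's counting method \cite{ro}, which was applied to conflict-free colouring in \cite{cl}.
We also use Reed's decomposition into sparse vertices and near-cliques, and we finish each near-clique in the spirit of Lov\'asz's proof of Brooks' theorem \cite{lo}.

Section \ref{sec:prelim} lists the results that we quote.
Section \ref{sec:main} reduces Theorem \ref{main} to a colouring lemma.
We prove that lemma in Section \ref{sec:key}, assuming three further lemmas which are proved in Sections \ref{sec:gadget}--\ref{sec:sparse}.
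Theorem \ref{hard} is proved in Section \ref{sec:hard}.

\section{Preliminary} \label{sec:prelim}

Graphs are finite and simple, and logarithms are natural unless a base is shown.
We write $N_G(v)$ or $N(v)$ for the set of neighbours of $v$.
Given a partial colouring, a colour is {\it unique on} a set if exactly one vertex of the set has that colour.
If no colour is unique on a set of $n$ vertices, then at most $n/2$ colours appear on it.

\begin{theorem}[Chernoff Bound] \label{chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$.
If $\E[X]\le\mu$ and $r>0$, then $\Pee(X\ge r)\le(3\mu/r)^{r/b}$.
If $b=1$, then $\Pee(X\le\E[X]/2)\le\exp(-\E[X]/8)$.
\end{theorem}

\begin{theorem}[Lov\'{a}sz Local Lemma \cite{el}] \label{lll}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ of the others.
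If $4pD\le1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[Reed \cite{r}; see also \cite{hjk}] \label{reed}
There exists $\varepsilon>0$ such that every graph with sufficiently large maximum degree $\Delta$ and clique number $\omega$ has chromatic number at most $\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$.
\end{theorem}

\begin{theorem}[Reed \cite{r}; see Chapter 15 of \cite{mr_book}] \label{dense}
Let $\Delta$ be large, let $1\le d\le\Delta/100$, and let $H$ have maximum degree at most $\Delta$.
Then $V(H)$ has pairwise disjoint subsets, called {\rm dense sets}, such that for each dense set $Q$,
\begin{enumerate}
\item $\Delta-8d\le|Q|\le\Delta+4d$,
\item $\sum_{v\in Q}(\Delta-|N(v)\cap Q|)\le8d\Delta$, and
\item a vertex belongs to $Q$ if and only if it has at least $3\Delta/4$ neighbours in $Q$.
\end{enumerate}
Moreover, the neighbourhood of every vertex in no dense set spans at most $\binom\Delta2-d\Delta$ edges.
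\end{theorem}

This theorem is usually stated for $\Delta$-regular graphs.
To obtain the form above, repeatedly take two copies of the graph and join each vertex of degree less than $\Delta$ to its twin.
In the resulting regular graph, every triangle lies in one copy of $H$.
A dense set is connected and each of its edges is in a triangle, so it also lies in one copy.

\section{Proof of Theorem \ref{main}} \label{sec:main}

The first statement of Theorem \ref{main} implies the second.
The next lemma shows that the second implies the third.

\begin{lemma}
No $\Delta$-exceptional graph with $\Delta\ge3$ has an odd colouring with at most $\Delta$ colours.
\end{lemma}

\begin{proof}
A branch vertex of a block already has degree $\Delta$ in that block, so every cut vertex is a subdividing vertex.
Hence the incidence graph $T$ between blocks and subdividing vertices is a tree.

Consider a proper colouring with at most $\Delta$ colours.
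In each block $B$, two branch vertices have the same colour, so the edge between them is subdivided by some vertex $y$.
Select one such edge $By$ of $T$ for each $B$.
Since $T$ has fewer edges than vertices, some subdividing vertex $y$ has all its edges in $T$ selected.
Then $N(y)$ is a disjoint union of monochromatic pairs.
\end{proof}

It remains to show that the third statement implies the first.
Fix a large $\Delta$ and let $G$ be a counterexample with the fewest vertices.
Call a vertex {\it small} if its degree is at most $\Delta/10$, and {\it big} otherwise.
Let $H$ be the graph on the big vertices in which two vertices are adjacent if they are adjacent in $G$ or have a common neighbour of degree two in $G$.

\begin{lemma} \label{reduce}
If $v$ has degree $\Delta$ in $H$, then at least $\Delta/100$ vertices of $N_H(v)$ are non-adjacent in $H$ to some other vertex of $N_H(v)$.
\end{lemma}

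\begin{proof}
Let $D$ be the set of these vertices and suppose that $|D|<\Delta/100$.
Let $W=N_H(v)\cup\{v\}$.
Call a vertex of degree two with both neighbours in $W$ a {\it subdivider}, and call the other components of $G-W$ {\it outer}.
Each edge of $H[W]$ at a vertex $w$ accounts for its own edge of $G$ from $w$ to $W$ or to a subdivider.
So $w\in W$ has at most $|D|$ neighbours in outer components, and none if $w\notin D$.

Call a component of $G-W$ {\it rigid} if it is a single vertex or is $\Delta$-exceptional.
A pair $\{u,u'\}\subseteq W$ is {\it tied} if $uu'\in E(G)$, or if there is a rigid component in which every vertex $y$ with a neighbour in $W$ satisfies $N_G(y)\cap W=\{u,u'\}$.
Note that every edge of $H[W]$ is a tied pair.

Suppose that all pairs are tied.
Each vertex of $W$ lies in $\Delta$ pairs, and each of them needs its own edge at that vertex.
So each pair is tied in exactly one way, by an edge or through a single vertex of a rigid component, and there are no other edges at $W$.
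Then $G$ is $\Delta$-exceptional, a contradiction.
Hence some pair $\{u,u'\}$ is not tied.
Colour $W$ with $\Delta$ colours so that only $u$ and $u'$ share a colour.

Let $C$ be an outer component.
If $C$ is not rigid, take a proper conflict-free $\Delta$-colouring of $C$, which exists by minimality.
If $C$ is rigid, it has a vertex $y_C$ such that $N_G(y_C)\cap W$ is neither empty nor $\{u,u'\}$.
Choose $w_C\in N_G(y_C)\cap W$ whose colour is unique on this set.
Adding a leaf to $C$ at $y_C$ gives a smaller graph than $G$ which has maximum degree at most $\Delta$ and is not exceptional.
So $C$ has a proper $\Delta$-colouring in which every vertex $y\ne y_C$ has a unique colour on $N_C(y)$.

In either case, for each $y\in V(C)$ that has a unique colour on $N_C(y)$, fix one and call it the {\it token} of $y$.
We rename the colours of $C$ so that
\begin{itemize}
\item for every $w\in D$, the colour of $w$ is neither the colour nor the token of a neighbour of $w$ in $C$, and
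\item if $C$ is rigid and $y_C$ has no token, then the colour of $w_C$ does not appear on $N_C(y_C)$.
\end{itemize}
To do so, choose for each colour used on $D$ in turn the old colour that takes its name.
The two conditions exclude at most $4|D|+\Delta/2$ old colours, and at most $|D|$ have already been chosen, so this is possible.
Now every vertex of an outer component has a unique colour on its neighbourhood in $G$.

It remains to colour the subdividers.
The two neighbours of a subdivider have different colours.
If $w\in W$ has at least $\Delta/10$ neighbours that are not subdividers, then it already sees a unique colour, because all but at most $|D|$ of these neighbours lie in $W$.
Otherwise $w$ is adjacent to a subdivider.
Colour the subdividers one at a time.
For each of its two neighbours $w$, a subdivider avoids the colour of $w$.
It also avoids one unique colour on $N_G(w)$ if there is one, and otherwise all of the fewer than $\Delta/10$ colours on $N_G(w)$.
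This gives a proper conflict-free $\Delta$-colouring of $G$, a contradiction.
\end{proof}

We colour the big vertices using the following lemma, whose proof occupies Sections \ref{sec:key}--\ref{sec:sparse}.

\begin{lemma} \label{key}
Let $\Delta$ be sufficiently large.
Let $H$ be a graph, and let $\cS$ and $\cL$ be multisets of subsets of $V(H)$, each of size at most $\Delta$.
Let $m(v)$ be the number of members of $\cS$ containing $v$.
Suppose that
\begin{enumerate}
\item the members of $\cS$ have size at least $3$, and those of $\cL$ have size at least $\Delta/20$,
\item every vertex $v$ satisfies $\deg(v)+m(v)\le\Delta$ and lies in at most $\Delta$ members of $\cL$, and
\item if $\deg(v)=\Delta$, then at least $\Delta/100$ vertices of $N(v)$ are non-adjacent to some other vertex of $N(v)$.
\end{enumerate}
Then $H$ has a proper $\Delta$-colouring in which every member of $\cS\cup\cL$ has a unique colour.
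\end{lemma}

For $y\in V(G)$, let $e_y$ be the set of big neighbours of $y$.
Put $e_y$ in $\cS$ if $y$ is small and $|e_y|\ge3$.
Put $e_y$ in $\cL$ if $y$ is big and $|e_y|>\deg_G(y)/2$.
The edges of $H$ at $v$ and the members of $\cS$ containing $v$ account for distinct neighbours of $v$ in $G$, so $\deg_H(v)+m(v)\le\Delta$.
By Lemma \ref{reduce}, we may therefore colour $H$ using Lemma \ref{key}.

Let $y$ be a vertex that does not yet see a unique colour.
If $y$ is small, then it has no big neighbours, or it has exactly two and they share a colour.
In both cases it has a small neighbour, by the definition of $H$.
If $y$ is big, then at least half of its neighbours are small, and we choose one of them as its {\it helper}.
Such a vertex has more than $\Delta/20$ small neighbours, and more than $\Delta/10$ if $\deg_G(y)>\Delta/4$.
By Hall's theorem, we can arrange that each small vertex helps at most one vertex of degree more than $\Delta/4$ and at most two of degree at most $\Delta/4$.

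Colour the small vertices $z$ one at a time.
For each neighbour $y$ of $z$, we avoid the colour of $y$, and one unique colour on $N_G(y)$ if there is one.
If there is none, and $y$ is small or is helped by $z$, we avoid all colours on $N_G(y)$.
There is at most one such colour if $y$ is small, and there are at most $\deg_G(y)/2$ otherwise.
In total we avoid at most $2\cdot\frac{\Delta}{10}+\frac\Delta2+2\cdot\frac\Delta8<\Delta$ colours.
Every vertex acquires a unique colour on its neighbourhood and has one from then on.
This contradicts the choice of $G$ and proves Theorem \ref{main}.

\section{Proof of Lemma \ref{key}} \label{sec:key}

The plan is to serve the large members of $\cS\cup\cL$ with a few reserved colours.
Vertices outside the dense sets can afford to lose these colours.
A dense set cannot, so we use each colour of the main reserve once inside it.
We then colour each dense set greedily, ending at a vertex where we have arranged to save one further colour.

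We use the parameters
$$q=10^4,\quad s=\lceil\Delta^{0.49}\rceil,\quad t=\lceil\Delta^{0.53}\rceil,\quad d=\Delta^{0.6},\quad a=\Delta^{0.61}.$$
All implied constants are absolute.
Apply Theorem \ref{dense} to $H$, and call the vertices in no dense set {\it sparse}.
A vertex $v$ of a dense set $Q$ is {\it typical} if it has at least $\Delta-a$ neighbours in $Q$.
All but at most $8\Delta^{0.99}$ vertices of $Q$ are typical.
A typical vertex $v\in Q$ has at most $a$ neighbours outside $Q$, satisfies $m(v)\le a$, and is adjacent to all but at most $2a$ vertices of $Q$.
A member of $\cS$ is {\it thin} if it has fewer than $\Delta^{0.64}$ typical vertices.

Fix a cyclic order on each $e\in\cS$.
The {\it successors} of $v$ in $e$ are the next $\min\{q,|e|-1\}$ elements.
Two vertices are {\it linked} if they are adjacent, or if one is a successor of the other in some member of $\cS$.
Each vertex is linked to at most $2q\Delta$ vertices.
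A typical vertex is linked to at most $3qa$ vertices outside its dense set.

A {\it gadget} for a dense set $Q$ consists of a typical vertex $v\in Q$, a set $Z$, and further data of one of four types.
\begin{enumerate}[Type 1.]
\item We have $\deg(v)+m(v)<\Delta$ and $Z=\emptyset$.
\item We are given $e\in\cS$ containing $v$, and $Z$ is the set of successors of $v$ in $e$.
\item We are given a typical vertex $x\in Q\cap N(v)$ with $m(x)=0$, and a set $I$ of $s$ sparse neighbours of $v$ that are not adjacent to $x$. Here $Z=\emptyset$.
\item We are given a typical vertex $x\in Q\cap N(v)$ with $m(x)=0$ and with fewer than $10s$ sparse neighbours. Here $Z=\{z\}$, where $z\in N(v)-\{x\}$ is not adjacent to $x$.
\end{enumerate}

\begin{lemma} \label{gadget}
For each dense set $Q$ we can choose a gadget, whose data we index by $Q$, and disjoint sets $R_Q,K_Q$ of typical vertices of $Q$, so that the following hold.
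Here $R=\bigcup_QR_Q$, $K=\bigcup_QK_Q$, $X$ is the set of all vertices $x_Q$, and $Y=V(H)-(R\cup K\cup X)$.
\begin{enumerate}
\item $|Q-R_Q|\le10\Delta^{0.99}$ and $|K_Q|\ge\Delta^{0.3}/2$. The set $K_Q$ consists of $v_Q$ and some of its neighbours, and every vertex of $R_Q$ is adjacent to every vertex of $K_Q$.
\item $X$ is an independent set disjoint from $R\cup K$, and $Z_Q\subseteq Y$.
\item Every vertex $w$ lies in $Z_Q$ for at most $\log^2\Delta$ sets $Q$, and has at most $\log^2\Delta$ neighbours in $X$. There are at most $m(w)\Delta^{-0.35}+\log^2\Delta$ sets $Q$ for which $e_Q$ is thin and contains $w$.
\item Every thin member of $\cS$ has fewer than $q$ vertices in $K$, and every other member of $\cS$ has at least $s$ vertices in $R$. Every member of $\cL$ has at most $\Delta^{0.31}$ vertices in $K\cup X$.
\end{enumerate}
\end{lemma}

We prove this in Section \ref{sec:gadget}.
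Note that all sparse vertices lie in $Y$.
Define a graph $F$ on $Y$ as follows.
\begin{itemize}
\item If the gadget of $Q$ has type 4, join $z_Q$ to every vertex of $N(x_Q)\cap Y$.
\item If it has type 2, $e_Q$ is thin and $|e_Q\cap Y|<s$, join each vertex of $Z_Q$ to every other vertex of $e_Q\cap Y$.
\end{itemize}
We have $|N(x_Q)\cap Y|\le10\Delta^{0.99}+a$.
So Statement 3 of Lemma \ref{gadget} shows that $F$ has maximum degree $o(\Delta)$, and that
\begin{equation} \label{Fdeg}
\text{every $w\in Y$ has at most $\Delta^{0.5}+qm(w)\Delta^{-0.35}$ sparse neighbours in $F$.}
\end{equation}

Partition the $\Delta$ colours into sets $P_0,P_1,P_2$ with $|P_1|=|P_2|=t$.

\begin{lemma} \label{special}
There are an absolute constant $\gamma>0$ and a proper partial colouring of $H\cup F$ with colours from $P_1\cup P_2$, using $P_1$ only on $R$ and $P_2$ only on $Y$, such that the following hold.
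\begin{enumerate}
\item Every colour of $P_1$ appears exactly once on each $R_Q$. Every vertex of $R_Q$ is adjacent to all but at most $\Delta^{0.15}$ of the coloured vertices of $R_Q$.
\item Every $e\in\cS\cup\cL$ with $|e\cap R|\ge s$ has a unique colour in $P_1$.
\item Every $e\in\cS\cup\cL$ with $|e\cap Y|\ge s$ has at least $\gamma t|e\cap Y|/\Delta$ unique colours in $P_2$.
\item If the gadget of $Q$ has type 3, then some colour of $P_2$ appears on $I_Q$ but not on $N(x_Q)$.
\item If $e\in\cS$ has no unique colour, then it has at least three uncoloured vertices. If in addition a colour of $P_2$ appears on $e$, then at least three of these lie in $Y$.
\end{enumerate}
\end{lemma}

We prove this in Section \ref{sec:special}.
Fix such a colouring, and call $e\in\cS$ {\it open} if it has no unique colour at this point.
By Statement 3, an open set has fewer than $s$ vertices in $Y$.

\begin{lemma} \label{sparse}
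The uncoloured sparse vertices can be coloured from $P_0$ so that the colouring remains proper on $H\cup F$, and every open set containing at least three of them has a unique colour in $P_0$.
\end{lemma}

We prove this in Section \ref{sec:sparse}.
We now complete the colouring in four steps, never using $P_1$ again.

\medskip\noindent{\it Step 1: the rest of $Y$.}
Colour the remaining vertices $w\in Y$ one at a time from $P_0$, avoiding the colours of their neighbours in $H\cup F$.
For each open $e$ containing $w$, we also avoid one colour of $P_0$ that is unique on $e$, if there is one.
If there is none, then at most two vertices of $e$ have colours in $P_0$, they have the same colour, and we avoid that colour.
Either way, $e$ has a unique colour in $P_0$ afterwards.

The vertex $w$ lies in a dense set $Q$ and has at least $0.7\Delta$ uncoloured neighbours in $R_Q$.
So at most $2t+\deg(w)-0.7\Delta+m(w)+o(\Delta)<\Delta$ colours are unavailable.

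By Statement 5 of Lemma \ref{special}, the following holds after this step.
\begin{quote}
$(*)$\quad Every $e\in\cS$ either has a unique colour, or has an uncoloured vertex and carries at most one colour outside $P_1$.
\end{quote}

For each gadget of type 2 with $e_Q$ thin, we now choose a set $D_Q$ of colours that are unique on $e_Q$, with
$$|e_Q\cap K|<|D_Q|\le q.$$
If $|e_Q\cap Y|\ge s$, take $q$ of the colours given by Statement 3 of Lemma \ref{special}.
Otherwise take the colours of $Z_Q$, which are unique on $e_Q$ by the definition of $F$.
If $|D_Q|=q$, then the displayed inequality follows from Statement 4 of Lemma \ref{gadget}.
If $|D_Q|<q$, then $Z_Q=e_Q-\{v_Q\}$, so $|e_Q\cap K|=1<|D_Q|$.

\medskip\noindent{\it Step 2: the set $X$.}
For a gadget of type 3, give $x_Q$ the colour from Statement 4 of Lemma \ref{special}.
For a gadget of type 4, give $x_Q$ the colour of $z_Q$.
The colouring remains proper, by the definition of $F$ and because $X$ is independent.
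In both cases two neighbours of $v_Q$ now share a colour outside $P_1$.
Since $m(x_Q)=0$, no member of $\cS$ is affected.

\medskip\noindent{\it Step 3: the rest of $R$.}
Colour the remaining vertices $w\in R$ one at a time, avoiding $P_1$ and the colours of their neighbours in $H$.
For each $e\in\cS$ containing $w$, avoid one unique colour of $e$ if there is one.
Otherwise avoid the colour outside $P_1$ that $e$ carries, if any.
This preserves $(*)$ and leaves $e$ with a unique colour.
In addition, avoid $D_Q$ whenever $e_Q$ is thin and contains $w$.

The vertex $w$ has at least $t-\Delta^{0.15}$ neighbours with colours in $P_1$, and at least $\Delta^{0.3}/2$ uncoloured neighbours in $K$.
Since $m(w)\le a$, the number of colours avoided is at most
$$\deg(w)+m(w)+\Delta^{0.15}-\tfrac12\Delta^{0.3}+q(a\Delta^{-0.35}+\log^2\Delta)<\Delta.$$

\medskip\noindent{\it Step 4: the set $K$.}
Colour $K$ by the same rule, but ignore the sets $D_Q$ and leave the vertices $v_Q$ until last.
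For a gadget of type 2, we also ignore $e_Q$ when colouring $v_Q$.
This is safe.
If $e_Q$ is not thin, then it has a unique colour in $P_1$.
If it is thin, then some colour of $D_Q$ stays unique however $K$ is coloured.

A vertex $w\in K_Q$ sees every colour of $P_1$ on its neighbours, so it avoids at most $\deg(w)+m(w)\le\Delta$ colours.
In fact it avoids fewer than $\Delta$.
If $w\ne v_Q$, then its neighbour $v_Q$ is uncoloured.
If $w=v_Q$, then either $\deg(w)+m(w)<\Delta$ (type 1), or one member of $\cS$ is ignored (type 2), or two neighbours of $w$ share a colour outside $P_1$ (types 3 and 4).

\medskip
We now have a proper $\Delta$-colouring of $H$.
By $(*)$, every member of $\cS$ has a unique colour.
Let $e\in\cL$.
If $|e\cap R|\ge s$, then $e$ has a unique colour in $P_1$.
Otherwise at most $s+\Delta^{0.31}$ vertices of $e$ lie outside $Y$, so Lemma \ref{special} gave $e$ at least $\gamma t/30$ unique colours in $P_2$.
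Since then, $P_2$ has been used only outside $Y$.
As $\gamma t/30>s+\Delta^{0.31}$, one of these colours is still unique.
This proves Lemma \ref{key}.

\section{Proof of Lemma \ref{gadget}} \label{sec:gadget}

We first describe how the Local Lemma is applied in this section and the next.
Call an event {\it likely} if it fails with probability $O(\Delta^{-40})$.
Let $\Gamma$ be the graph joining two vertices if they are adjacent in $H$, or lie in a common dense set or a common member of $\cS\cup\cL$.
Its maximum degree is at most $3\Delta^2$.

Each event below can be assigned to a vertex so that each vertex receives $O(\Delta)$ events, and each event is determined by the random choices of vertices and dense sets within distance five in $\Gamma$.
Thus each event is mutually independent of all but at most $\Delta^{30}$ others.
By Theorem \ref{lll}, the events can be made to hold simultaneously provided that each is likely.

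Call $v$ and $x$ (when defined) the {\it anchors} of a gadget.

\begin{lemma} \label{options}
Every dense set $Q$ has a random gadget in which each vertex is an anchor with probability $O(1/\Delta)$.
\end{lemma}

\begin{proof}
If at least $\Delta/1000$ typical vertices $v\in Q$ have $\deg(v)+m(v)<\Delta$, choose one uniformly and use type 1.
Otherwise, if at least $\Delta/1000$ of them have $m(v)\ge1$, choose one uniformly and use type 2.
So we may assume that all but $\Delta/500$ typical vertices of $Q$ have degree $\Delta$, and hence have $m=0$.

Suppose that at least $\Delta/1000$ typical vertices of $Q$ have at least $10s$ sparse neighbours.
Choose $v$ uniformly among them, and fix $10s$ of its sparse neighbours.
The set $T$ of typical neighbours of $v$ in $Q$ with degree $\Delta$ satisfies $0.99\Delta\le|T|\le\Delta$.
A sparse vertex has fewer than $3\Delta/4$ neighbours in $Q$, so there are at least $2s\Delta$ non-adjacent pairs between the fixed vertices and $T$.
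Hence at least $\Delta/10$ vertices of $T$ are non-adjacent to at least $s$ of the fixed vertices.
Choose $x$ uniformly among them and use type 3.

In the remaining case, all but $3\Delta/1000$ typical vertices of $Q$ have degree $\Delta$ and fewer than $10s$ sparse neighbours.
Choose $v$ uniformly among these vertices.
By the third hypothesis of Lemma \ref{key}, at least $\Delta/200$ of them lie in $N(v)$ and are non-adjacent to another vertex of $N(v)$.
Choose $x$ uniformly among those and use type 4.
\end{proof}

Let every dense set draw $q$ independent gadgets as in Lemma \ref{options}.
Independently, {\it mark} each typical vertex with probability $\Delta^{-0.7}$.

Let $w$ be a typical vertex of $Q$.
A drawn gadget {\it spoils} $w$ if $w\in Z$, or if it was drawn by $Q$ and has an anchor that is equal or non-adjacent to $w$.
A marked vertex of $Q$ {\it spoils} $w$ if it is equal or non-adjacent to $w$.
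Each gadget or marked vertex spoils at most $5a$ vertices.

For a gadget to spoil $w$, one of its anchors must be a vertex outside $Q$ linked to $w$, a vertex of $Q$ not adjacent to $w$, or a vertex having $w$ as a successor.
There are $O(a)$ such vertices.
So the expected number of gadgets and marked vertices spoiling $w$ is $O(a/\Delta+a\Delta^{-0.7})=O(\Delta^{-0.09})$.

We claim that each of the following events is likely.
Unless stated otherwise, this follows from the first inequality of Theorem \ref{chernoff} and the stated expectation.

\begin{enumerate}[(a)]
\item {\it A given dense set $Q$ draws a gadget whose anchors are not linked to any anchor drawn by another dense set.}
Count the typical vertices of $Q$ linked to anchors drawn by other dense sets.
The expectation is $O(a)$ and each gadget contributes $O(a)$, so it is likely that there are at most $\Delta^{0.62}$.
Given this, each of the $q$ draws of $Q$ independently has an anchor among them with probability $O(\Delta^{-0.38})$.

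\item {\it A given vertex is linked to at most $\log^2\Delta$ anchors.}
The expectation is $O(1)$, and each gadget contributes at most two.

\item {\it For a given vertex $w$, at most $m(w)\Delta^{-0.35}+\log^2\Delta$ drawn gadgets of type 2 have a thin set $e$ containing $w$.}
The expectation is $O(m(w)\Delta^{0.64}/\Delta)$.

\item {\it If a given dense set or member of $\cS$ has $j\ge\Delta^{0.64}$ typical vertices, then at most $j\Delta^{-0.01}$ of them are spoilt.}
The expectation is $O(j\Delta^{-0.09})$, each gadget or marked vertex contributes at most $5a$, and $j\Delta^{-0.01}/a\ge\Delta^{0.02}$.

\item {\it A given thin set has fewer than $q$ vertices that are marked or are anchors, and a given member of $\cL$ has at most $\Delta^{0.31}$.}
The expectations are $O(\Delta^{-0.06})$ and $O(\Delta^{0.3})$, and each contribution is at most two.

\item {\it A given dense set has at least $\Delta^{0.3}/3+\Delta^{0.3}/6$ marked vertices that are not spoilt by any gadget.}
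By (d), it is likely that $(1-o(1))\Delta$ of its typical vertices are not spoilt by a gadget.
The marks are independent of the gadgets, so the number marked among these is binomial with mean $(1-o(1))\Delta^{0.3}$.
By the usual Chernoff lower tail, it is at least $\Delta^{0.3}/2$ except with probability $\exp(-\Omega(\Delta^{0.3}))$.
\end{enumerate}

Fix an outcome in which all these events hold, and give each $Q$ a gadget as in (a).
Let $R_Q$ be the set of typical vertices of $Q$ that are not spoilt.
Let $K_Q$ consist of $v_Q$ and the marked vertices of $Q$ that are not spoilt by any gadget.

Statement 1 follows from the definitions, (d) and (f).
The set $X$ is independent by (a), and it avoids $R\cup K$ because each $x_Q$ is spoilt by its own gadget.
Each vertex of $Z_Q$ is linked to $v_Q$, so by (a) it is not an anchor of another dense set.
If it is typical, it is spoilt by a gadget.
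Hence $Z_Q\subseteq Y$, which gives Statement 2.
Statement 3 follows from (b) and (c), and Statement 4 from (d) and (e).
This proves Lemma \ref{gadget}.

\section{Proof of Lemma \ref{special}} \label{sec:special}

We make two independent random experiments.

For each dense set $Q$ and each $c\in P_1$, pick a sequence of $q$ independent uniform vertices of $R_Q$, called the {\it $c$-candidates} of $Q$.
A $c$-candidate of $Q$ is {\it clean} if it is not picked for another colour and is not linked to a $c$-candidate of another dense set.
Give the colour $c$ to the first clean $c$-candidate of $Q$, if there is one.

Let $F^+$ be the graph on $Y$ consisting of $H[Y]$, $F$, and a clique on $e\cap Y$ for every $e\in\cS$ with $|e\cap Y|\le q$.
Its maximum degree is at most $2q\Delta$.
For each $w\in Y$ and $c\in P_2$, pick $w$ for $c$ independently with probability $1/\Delta$.
Give $w$ the colour $c$ if it is picked for $c$ and no other colour, and none of its neighbours in $F^+$ is picked for $c$.

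The resulting partial colouring is proper on $H\cup F$.

\begin{lemma} \label{repeat}
Let $A\subseteq R\cup Y$ have size $j$, where $s\le j\le\Delta$.
It is likely that the vertices of $A$ that are picked more than once are picked at most $jt/(\Delta\log\Delta)$ times in total.
\end{lemma}

\begin{proof}
Let $p=2qt/\Delta$.
By a union bound, given distinct vertices $w_1,\dots,w_r$ are picked at least $n_1,\dots,n_r$ times, respectively, with probability at most $p^{n_1+\dots+n_r}$.
So it is likely that no vertex of $A$ is picked $100$ times.
Let $r=\lceil jt/(100\Delta\log\Delta)\rceil\ge\Delta^{0.01}$.
The probability that at least $r$ vertices of $A$ are picked more than once is at most $(3jp^2/r)^r\le2^{-r}$.
\end{proof}

We now check that the events needed for the five statements are likely.

\medskip\noindent{\it Statement 1.}
Fix $Q$ and $c\in P_1$.
As in (a) of Section \ref{sec:gadget}, it is likely that at most $\Delta^{0.62}$ vertices of $R_Q$ are linked to $c$-candidates of other dense sets.
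At most $qt$ vertices of $R_Q$ are picked for other colours.
Given these picks, each $c$-candidate of $Q$ independently fails to be clean with probability $O(\Delta^{-0.38})$.
So it is likely that one is clean.

For $w\in R_Q$, the expected number of candidates of $Q$ not adjacent to $w$ is $O(ta/\Delta)=O(\Delta^{0.14})$.
So it is likely to be at most $\Delta^{0.15}$.

\medskip\noindent{\it Statement 2.}
Let $|e\cap R|\ge s$ and put $p_Q=|e\cap R_Q|/|R_Q|$, so that $\sum_Qp_Q\le1.1$.
If some $p_Q$ exceeds $0.6$, let $A=e\cap R_Q$.
Otherwise let $A=e\cap R$.
In both cases $|A|\ge s$.

For $c\in P_1$ and $w\in A\cap R_Q$, consider the event that $w$ is the first $c$-candidate of $Q$, and that no $c$-candidate of another dense set lies in $e$ or is linked to $w$.
The proportion of $R_{Q'}$ excluded by this event is at most $0.7$ for each $Q'\ne Q$, and these proportions sum to at most $1.2$.
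So the event has probability $\Omega(1/\Delta)$.

For fixed $c$ these events are disjoint, and events for different colours are independent.
By Theorem \ref{chernoff}, it is likely that one of them occurs for $\Omega(|A|t/\Delta)$ colours $c$, since $|A|t/\Delta\ge\Delta^{0.02}$.
By Lemma \ref{repeat}, it is likely that for one of these colours the vertex $w$ is picked only once.
Then $w$ is clean and receives $c$, and $c$ is unique on $e$.

\medskip\noindent{\it Statements 3 and 4.}
Let $A\subseteq B\subseteq Y$ with $s\le|A|\le\Delta$ and $|B|\le2\Delta$.
Call $c\in P_2$ {\it good} if exactly one vertex $w$ of $B$ is picked for $c$, this vertex lies in $A$, and none of its neighbours in $F^+$ is picked for $c$.
Colours are good independently, each with probability at least
$$\frac{|A|}{\Delta}\Big(1-\frac1\Delta\Big)^{3q\Delta}=\Omega(|A|/\Delta).$$
By Theorem \ref{chernoff} and Lemma \ref{repeat}, it is likely that at least $\gamma t|A|/\Delta$ colours appear exactly once on $B$, each on a vertex of $A$, for an absolute constant $\gamma>0$.
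Take $A=B=e\cap Y$ for Statement 3.
Take $A=I_Q$ and $B=I_Q\cup(N(x_Q)\cap Y)$ for Statement 4.

\medskip\noindent{\it Statement 5.}
In a set of $n>q$ vertices, the expected number of picks is $O(nt/\Delta)$.
So it is likely that at most half of its vertices are picked.
We require this for every $e\in\cS$ with $|e|>q$, and for every set $e\cap Y$ with $e\in\cS$ and $|e\cap Y|>q$.

Suppose that $e\in\cS$ has no unique colour.
If a colour of $P_2$ appears on $e$, then it appears twice.
So $|e\cap Y|>q$ by the definition of $F^+$, and at least half of $e\cap Y$ is uncoloured.
If a colour of $P_1$ appears on $e$, then it appears on two vertices that are not linked.
So $|e|>q$, and at least half of $e$ is uncoloured.
If no colour appears on $e$, then we use $|e|\ge3$.

\medskip
The Local Lemma now proves Lemma \ref{special}.

\section{Proof of Lemma \ref{sparse}} \label{sec:sparse}

Let $M=\Delta^{0.56}$.
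Split the uncoloured sparse vertices into $U_0$, consisting of those with $m(v)<M$, and $U_1$, consisting of the rest.
For an open set $e$, write $e_0=e\cap U_0$ and $e_1=e\cap U_1$.
Recall that $|e_0\cup e_1|<s$.

We colour $U_0$ first.
For each open $e$ with $|e_0|\ge2$, we choose two distinct {\it centres} in $e_0$.
Consider the sets with $2^i\le|e_0|<2^{i+1}$.
If each of them gives weight $2/|e_0|\le1$ to each of its elements, then every vertex receives weight at most $2M/2^i$.
By the integrality of flows, we can choose their centres so that every vertex is chosen at most $\lceil2M/2^i\rceil$ times.

Form $H_0$ from $(H\cup F)[U_0]$ by joining each centre to the rest of its set $e_0$.
These new edges give each vertex at most
$$2M+\sum_{1\le i\le\log_2s}2^{i+1}\lceil2M/2^i\rceil=O(M\log\Delta)$$
new neighbours.
Together with (\ref{Fdeg}), this shows that every vertex is incident with at most $\eta=\Delta^{0.57}$ edges of $H_0$ that are not in $H$.

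Let $C$ be a clique of $H_0$, let $v\in C$, and put $n=|C\cap N_H(v)|$.
Then $N_H(v)$ spans at least $\binom n2-\Delta\eta/2$ edges of $H$.
Since $v$ is sparse, this forces $n\le\Delta-d/2$.
Hence $|C|\le n+1+\eta\le\Delta-d/3$.

So $H_0$ has maximum degree at most $\Delta+\eta$ and clique number at most $\Delta-d/3$.
By Theorem \ref{reed} (or greedily, if its maximum degree is small), its chromatic number is at most $\Delta+\eta+2-\varepsilon d/3\le\Delta-2t$.
Colour $H_0$ properly from $P_0$.
The colours of both centres of $e_0$ are then unique on $e_0$.

\medskip
We colour $U_1$ by counting.
For $T\subseteq U_1$, call a colouring of $T$ from $P_0$ {\it valid} if, together with the colouring of $U_0$,
\begin{itemize}
\item it is proper on $H\cup F$, and
\item some colour is unique on $e_0\cup e_1$ for every open $e$ with $e_1\subseteq T$ and $|e_0\cup e_1|\ge3$.
\end{itemize}
Let $n(T)$ be the number of valid colourings of $T$.
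Restrictions of valid colourings are valid, and $n(\emptyset)=1$.
Put $\beta=M/2$.
It suffices to show that
$$n(T)\ge\beta\,n(T-\{v\})\qquad\text{for all } v\in T\subseteq U_1.$$
We use induction on $|T|$.
The induction hypothesis gives
\begin{equation} \label{ind}
n(T-J)\le\beta^{1-|J|}\,n(T-\{v\})\qquad\text{whenever }v\in J\subseteq T.
\end{equation}

By (\ref{Fdeg}), a valid colouring of $T-\{v\}$ has at least
$$\Delta-2t-\deg(v)-\Delta^{0.5}-qm(v)\Delta^{-0.35}\ge0.9m(v)$$
proper extensions to $v$.
Such an extension is invalid only if it is {\it bad} for some open $e$ containing $v$.
This means that $e_1\subseteq T$, $|e_0\cup e_1|\ge3$, and no colour is unique on $e_0\cup e_1$.
We show that the number of extensions that are bad for a given $e$ is $o(1)\cdot n(T-\{v\})$.
This gives $n(T)\ge0.8m(v)\,n(T-\{v\})$, as required.

Let $r=|e_1|$.
Given a bad extension, choose a representative other than $v$ from each colour class of $e_0\cup e_1$, taking it from $e_0$ when possible.
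Let $J$ be the set of vertices of $e_1$ that are not representatives.
Then $v\in J$ and $|J|\ge r/2$.
The extension is determined by $J$, its restriction to $T-J$, and the representative of each vertex of $J$.

If $r\ge20$, then by (\ref{ind}) the number of bad extensions, divided by $n(T-\{v\})$, is at most
$$2^r\beta(s/\beta)^{r/2}\le\beta(4s/\beta)^{10}=o(1).$$

If $r<20$ and $|e_0|\le1$, then $J$ contains at least half of $e_0\cup e_1$, so $|J|\ge2$.
There are $O(1)$ choices for $J$ and the representatives, so the ratio is $O(1/\beta)$.

Finally, suppose that $r<20$ and $|e_0|\ge2$.
In a bad extension, the colours of the two centres reappear on two vertices of $e_1$, which can be chosen in $O(1)$ ways.
If $v$ is not one of them, then its colour equals that of one of fewer than $s$ other vertices of $e_0\cup e_1$.
Apply (\ref{ind}) with $J$ consisting of $v$ and these two vertices.
The ratio is $O(1/\beta+s/\beta^2)=o(1)$.

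Hence $n(U_1)>0$.
This proves Lemma \ref{sparse} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{hard}} \label{sec:hard}

The problem is clearly in NP.
Satisfiability is NP-complete for formulas in which each clause has at most three literals, on distinct variables, and each literal occurs at most twice \cite{t}.

Given such a formula, take for each variable a copy of $K_{k+1}$ with two disjoint edges deleted.
Associate one of the two non-adjacent pairs with each literal of that variable.
For each clause, add a vertex adjacent to both vertices in the pair of each of its literals.
The resulting graph has maximum degree at most $k+1$.

Suppose that it has a proper conflict-free $k$-colouring.
For each variable, at least one of the two pairs is monochromatic.
Choose such a pair and make its literal false.
Each clause vertex sees a unique colour, so one of its pairs is not monochromatic, and the corresponding literal is true.

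Conversely, suppose that we have a satisfying assignment.
For each variable, give one colour to the pair of its false literal and two further colours to the pair of its true literal.
Each variable shares a clause with at most eight others and $k\ge27$.
So we can do this greedily in such a way that variables sharing a clause use disjoint triples of colours.
Use the other $k-3$ colours on the other $k-3$ vertices of each copy, and colour the clause vertices properly.

Each clause vertex sees a unique colour on the pair of a true literal.
Every other vertex has at least $k-1$ neighbours in its own copy, with at most one colour repeated among them, and at most two neighbours elsewhere.
So it also sees a unique colour.
This proves Theorem \ref{hard}.

\end{document}
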